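\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{criterion}{Criterion}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\DS}{DS}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}

\title{Short proofs of the algebraic synchronization criterion and of the bound for words of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short proofs of the criterion and of the bound for words of small rank}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Berlinkov and Szyku{\l}a proved an algebraic criterion for synchronization. They deduced from it that a synchronizing $n$-state automaton with a word $w$ of rank $r$ has a reset word of length $O((|w|+n)r^3)$. We give short proofs of both theorems, in full generality and without quoting any other result.

The bound turns out not to depend on the criterion. It follows from Pin's old device of replacing a word $u$ with a word $uvu$ of smaller rank, together with a dimension count. The argument needs no Markov chains and no strong connectivity, and it gives slightly better constants.

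We also recover the \v{C}ern\'y conjecture for automata with a letter of rank at most $\sqrt[3]{6n-6}$, and the bound $O(n\log^3 n)$ for finite prefix codes. Reset words within these bounds can be found by breadth-first search alone.
\end{abstract}

\section{Introduction}

Let $\A=(Q,\Sigma,\delta)$ be a complete \emph{deterministic finite automaton} with $n=|Q|\ge2$ states. The image and the preimage of $K\subseteq Q$ under a word $w$ are written $K.w$ and $K.w^{-1}$. The words of length at most $d$, including the empty word $\varepsilon$, form the set $\Sigma^{\le d}$.

The number $|Q.w|$ is the \emph{rank} of $w$, and $w$ \emph{compresses} $K$ when $|K.w|<|K|$. Words of rank $1$ are \emph{reset words}. If there is one, then $\A$ is \emph{synchronizing}, and its \emph{reset threshold} $\rt(\A)$ is the least length of such a word.

The \v{C}ern\'y conjecture asserts that $\rt(\A)\le(n-1)^2$, which would be tight~\cite{Cerny}. The known general bounds are cubic~\cite{Frankl,Pin83,Shitov}, so much effort has gone into special classes of automata; see~\cite{Volkov} for a list.

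The approach of Berlinkov and Szyku{\l}a~\cite{BS} rests on two theorems. The first one, which yields their criterion, bounds the reset threshold in terms of a stationary distribution. The second one bounds it in terms of the length and the rank of a single word, and is behind their results on letters of small rank, random automata, and prefix codes. They obtain the second theorem by applying the criterion to the sink component of an induced automaton, and then quoting Pin's general bound~\cite{Pin83}.

The closest later work is that of Berlinkov, Ferens, Ryzhikov, and Szyku{\l}a \cite[Theorem~3.14]{BFRS}, who showed without stationary distributions that the induced automaton is synchronizing. Their proof concerns strongly connected automata, and also covers partial ones, which we do not treat. It transfers a spanning property to the induced automaton, compresses the state set, and repeats this for a new, smaller induced automaton.

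Our proof of the second theorem also compresses, but it needs neither this transfer nor a sequence of automata. Pin~\cite{Pin78} showed that the rank of a word $u$ can be lowered by passing to $uvu$ with a short word $v$. Iterating this step doubles the length each time, so he could handle only logarithmic ranks. We observe that the exponentially long word obtained in this way is a word over the alphabet of the induced automaton. Its mere existence therefore shows that this automaton is synchronizing. Its first three doublings are moreover short enough to replace the separate analysis behind the term $-1$ in Pin's bound $(n^3-n)/6-1$. What remains is Frankl's inequality~\cite{Frankl}, whose short proof we include.

For the first theorem we keep the averaging principle used in~\cite{BS} and, before that, in~\cite{Kari,Steinberg,Berlinkov}. Here our contribution is only to reduce the computation to one orthogonality argument.

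Both theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:alg} explains how to compute the reset words for the second one, and Sections~\ref{sec:letter} and~\ref{sec:codes} derive its applications.

\section{The criterion and the bound for words of small rank}\label{sec:main}

We work with row vectors in $\mathbb R^n$, indexed by states, and with the standard inner product $(\cdot,\cdot)$. For $K\subseteq Q$, let $[K]$ be its characteristic vector, and let $V_K$ be the span of the unit vectors $[q]$ with $q\in K$. The matrix $[w]$ of a word $w$ is given by $[q][w]=[q.w]$. Thus $[uv]=[u][v]$ and
$$([K],g[w])=([K.w^{-1}],g)\quad\text{for every vector }g.$$
A vector is \emph{stochastic} if its entries are non-negative and sum to $1$. The matrices $[w]$ preserve this property. As in~\cite{BS}, a set of words $W$ is \emph{complete} for a subspace $V$ with respect to $g$ if the vectors $g[w]$, $w\in W$, span $V$. The number of distinct positive values of $([K],g)$ over all $K\subseteq Q$ is denoted by $\DS(g)$.

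If $\Gamma$ is a finite set of words, each mapping a non-empty set $R\subseteq Q$ into itself, then the \emph{induced automaton} $(R,\Gamma)$ has the states $R$ and the letters $\Gamma$, which act as they do in $\A$.

\subsection{The criterion}

\begin{theorem}[{\cite[Theorem~1]{BS}}]\label{thm:ext}
Let $\B=(R,\Gamma)$ be an induced automaton with $\Gamma\subseteq\Sigma^{\le\ell}$, and let $w_0$ be a word with $Q.w_0\subseteq R$. Let $\alpha\in V_R$ be a stochastic vector such that
\begin{equation}\label{eq:stat}
\alpha=\sum_{\gamma\in\Gamma}P(\gamma)\,\alpha[\gamma]
\end{equation}
for a positive probability distribution $P$ on $\Gamma$. If $\Gamma$ is complete for $V_R$ with respect to $\alpha$, then:
\begin{enumerate}
\item for every $x\in V_R$ that is not a multiple of $[R]$, some $\gamma\in\Gamma$ satisfies $(x,\alpha[\gamma])>(x,\alpha)$;
\item $\B$ is synchronizing, with $\rt(\B)\le\DS(\alpha)-1$;
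\item $\A$ is synchronizing, with $\rt(\A)\le|w_0|+\ell\rt(\B)$, and if $R=Q$, then also $\rt(\A)\le1+\ell(\DS(\alpha)-2)$.
\end{enumerate}
\end{theorem}

The statement in~\cite{BS} is the case where $\Gamma=W_2W_1$ with $W_i\subseteq\Sigma^{\le d_i}$, the set $R$ is the union of the images of the words from $W_1$, $\ell=d_1+d_2$, and $P$ comes from a product distribution.

\begin{proof}
Let $c=(x,\alpha)$. By~\eqref{eq:stat}, $c$ is an average, with positive weights, of the numbers $(x,\alpha[\gamma])$. If none of them exceeds $c$, then all of them equal $c$. The vector $x-c[R]\in V_R$ is then orthogonal to every $\alpha[\gamma]$, so it is zero by completeness. This proves Claim~1.

Call $([X],\alpha)$ the weight of $X\subseteq R$. By Claim~1 for $x=[X]$, every non-empty $X\subsetneq R$ has a heavier preimage under some letter of $\B$. There are $\DS(\alpha)$ positive weights, so a single state of positive weight is extended to $R$ by at most $\DS(\alpha)-1$ letters. This gives Claim~2, and prepending $w_0$ gives the first bound of Claim~3.

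If $R=Q$, then every state has positive weight, since by~\eqref{eq:stat} a zero entry of $\alpha$ would be zero in every $\alpha[\gamma]$. As $\A$ is synchronizing, some $a\in\Sigma$ maps two states to the same state $q$. The weight of $q.a^{-1}$ is not the least positive one, so at most $\DS(\alpha)-2$ letters of $\B$ extend this set to $Q$.
\qed
\end{proof}

\begin{criterion}[\cite{BS}]
Let $\A$ be strongly connected, and let $\alpha$ be a stochastic vector with $\alpha=\sum_{a\in\Sigma}P(a)\alpha[a]$ for a positive probability distribution $P$ on $\Sigma$. Then $\A$ is synchronizing exactly when some set of words is complete for $\mathbb R^n$ with respect to $\alpha$.
\end{criterion}

\begin{proof}
If $\A$ is synchronizing, then each unit vector equals $\alpha[z]$ for a reset word $z$. Conversely, if some set is complete, then so is $\Gamma=\Sigma^{\le\ell}$ for large $\ell$. Choose the length of a word uniformly from $\{0,\dots,\ell\}$, and its letters independently according to $P$. This distribution satisfies~\eqref{eq:stat}, so Theorem~\ref{thm:ext} applies with $R=Q$.
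\qed
\end{proof}

\subsection{Words of small rank}

This subsection is independent of the previous one. Let $\A$ be synchronizing, and let $S$ consist of the states $q$ such that $Q.z=\{q\}$ for some word $z$. Every letter maps $S$ into itself, and each state of $S$ is reachable from every state. So $S$ is the unique \emph{sink component} of $\A$. Consider two conditions on a positive integer $d$:
\begin{enumerate}
\item[(a)] $\Sigma^{\le d}$ is complete for $V_S$ with respect to every stochastic $g\in V_S$;
\item[(b)] every state is mapped into $S$ by some word from $\Sigma^{\le d}$.
\end{enumerate}
Both hold for $d=n-1$. For~(b), a shortest path to any prescribed state of $S$ has length less than $n$. For~(a), let $U_i\subseteq V_S$ be the span of the vectors $g[v]$ with $|v|\le i$. Since $U_{i+1}=U_i+\sum_{a\in\Sigma}U_i[a]$, these spaces grow strictly until they become constant. Hence $U_{n-1}$ contains $g[z]$ for all words $z$, and reset words give every $[q]$ with $q\in S$.

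The following lemma is the heart of the proof. It is Pin's step~\cite[Proposition~5]{Pin78}, with $d$ in place of his bound on $|v|$.

\begin{lemma}\label{lem:double}
If $d$ satisfies \textup{(a)} and \textup{(b)}, then for every word $u$ of rank at least $2$ there is $v\in\Sigma^{\le d}$ such that $uvu$ has smaller rank than $u$.
\end{lemma}

\begin{proof}
Let $T=Q.u$, so that $Q.uvu=T.vu\subseteq T$. If there is no such $v$, then $vu$ permutes $T$ for every $v\in\Sigma^{\le d}$. These permutations preserve $T\cap S$, hence also $T\setminus S$, so $T\subseteq S$ by~(b). By~(a), the vectors $[T][v]$ span $V_S$, and $[u]$ sends each of them to $[T]$. Thus for $q\in S$ the unit vector $[q][u]$ is a multiple of $[T]$, which contradicts $|T|\ge2$.
\qed
\end{proof}

The next lemma is due to Frankl and Pin~\cite{Frankl,Pin83}. The earlier proofs rely on it through Pin's bound. We give a standard polynomial form of the argument to keep the paper self-contained.

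\begin{lemma}\label{lem:frankl}
In a synchronizing automaton with $r$ states, every set $T$ of $s\ge2$ states is compressed by a word of length at most $\binom{r-s+2}{2}$.
\end{lemma}

\begin{proof}
Let $a_1\cdots a_m$ be a shortest word compressing $T$, and fix two states of $T$ that it merges. Let $T_i$ and $p_i,q_i$ be the images of $T$ and of these two states under $a_1\cdots a_{i-1}$, for $1\le i\le m$. Then $|T_i|=s$ and $p_i\ne q_i$. For $j<i$ we have $\{p_i,q_i\}\not\subseteq T_j$, since otherwise $a_1\cdots a_{j-1}a_i\cdots a_m$ would compress $T$.

Regard the states as distinct real numbers, and put $f_j(x,y)=\prod_{t\notin T_j}(x-t)(y-t)$. Then $f_j(p_i,q_i)$ is zero for $j<i$ and non-zero for $j=i$, so $f_1,\dots,f_m$ are linearly independent. They lie in the span of the $\binom{r-s+2}{2}$ polynomials $x^by^c+x^cy^b$ with $0\le b\le c\le r-s$.
\qed
\end{proof}

Define the non-decreasing function
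$$N(r)=\begin{cases}2^{r-1}-1&\text{if }r\le3,\\[2pt] \dfrac{r^3-r}{6}-3&\text{if }r\ge4.\end{cases}$$

\begin{theorem}[{cf.~\cite[Theorem~2]{BS}}]\label{thm:rank}
Let $\A$ be synchronizing, let $w$ be a word of rank $r$, and let $d$ satisfy \textup{(a)} and \textup{(b)}, for instance $d=n-1$. Then
$$\rt(\A)\le|w|+N(r)(|w|+d),$$
and any two states are merged by a word of length at most $|w|+\binom r2(|w|+d)$.
\end{theorem}

In~\cite{BS} the bound has $(r-1)^2$ in place of $N(r)$ for $r\le3$, and $(r^3-r)/6-1$ for $r\ge4$. Condition~(b) is required there with the smaller target $S\cap Q.w$. So Theorem~\ref{thm:rank} contains the original theorem, and improves its bound for every $r\ge3$.

\begin{proof}
Let $R=Q.w$, $\Gamma=\Sigma^{\le d}w$, and $\B=(R,\Gamma)$. Letters of $\B$ have length at most $|w|+d$. After applying $w$, it therefore suffices to reset $\B$ with $N(r)$ letters, and to merge any two of its states with $\binom r2$ letters.

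If $u=wy$ with $y\in\Gamma^m$, and $v\in\Sigma^{\le d}$, then
$$uvu=w\,y\,(vw)\,y\in w\Gamma^{2m+1}.$$
Start from $u=w$ and apply Lemma~\ref{lem:double} repeatedly. For each $i\le r-1$, we get a word of at most $2^i-1$ letters of $\B$ that maps $R$ to at most $r-i$ states. The case $i=r-1$ shows that $\B$ is synchronizing, and gives the bound for $r\le3$.

For $r\ge4$, stop at $i=3$ and finish by applying Lemma~\ref{lem:frankl} in $\B$. The number of letters used is at most
$$7+\sum_{s=2}^{r-3}\binom{r-s+2}{2}=7+\binom{r+1}{3}-10=N(r).$$
The claim about two states is Lemma~\ref{lem:frankl} for $s=2$.
\qed
\end{proof}

\section{Computing the reset words}\label{sec:alg}

The word from Theorem~\ref{thm:rank} can be found without linear algebra. As in~\cite{Eppstein}, we use the digraph on $Q\times Q$ with the edges $(p,q)\to(p.a,q.a)$ for $a\in\Sigma$.

The word $uvu$ has smaller rank than $u$ exactly when $v$ takes two distinct states of $Q.u$ to a pair merged by $u$. A breadth-first search finds a shortest such $v$.

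Searches of depth $d$ also list all the transitions $(p,q)\to(p.vw,q.vw)$ between pairs of states of $\B$, each with a witness $v$. A search among these transitions finds a shortest word over $\Gamma$ that compresses a given subset of $R$.

The construction needs at most three doublings and fewer than $r$ further compressions. For $d<n$ it thus takes time polynomial in $n$, $|\Sigma|$, and $|w|$. The least suitable $d$ need not be known: we can try every $d<n$, discard the runs that fail, and keep the shortest result.

\section{Letters of small rank and the \v{C}ern\'y conjecture}\label{sec:letter}

With our constants, the next result no longer needs a separate verification for small automata.

\begin{corollary}[\cite{BS}]
If a synchronizing automaton $\A$ has a letter of rank $r\le\sqrt[3]{6n-6}$, then $\rt(\A)\le(n-1)^2$.
\end{corollary}

\begin{proof}
We have $N(r)<r^3/6\le n-1$, so $N(r)\le n-2$. Theorem~\ref{thm:rank} with $d=n-1$ gives $\rt(\A)\le1+(n-2)n$.
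\qed
\end{proof}

\section{Decoders of finite prefix codes}\label{sec:codes}

Take a finite maximal prefix code over $k\ge2$ letters. The states of its \emph{decoder} are the proper prefixes of the codewords. A letter $a$ takes a state $q$ to $\varepsilon$ if $qa$ is a codeword, and to $qa$ otherwise. The counting step in the next proof goes back to Biskup and Plandowski~\cite{BP}.

\begin{corollary}[cf.~\cite{BS}]\label{cor:codes}
Let $\A$ be a synchronizing $n$-state decoder, and let $r=\lceil\log_kn\rceil$. Then
$$\rt(\A)\le r+N(r)(r+n-1)=O(n\log^3n),$$
and any two states are merged by a word of length at most $r+\binom r2(r+n-1)$.
\end{corollary}

\begin{proof}
There are $k^r\ge n$ words of length $r$ and only $n-1$ states other than $\varepsilon$. Hence some word $w$ of length $r$ is not a suffix of any state. For every $q$, the state $q.w$ is a suffix of $qw$, so it must be one of the $r$ proper suffixes of $w$. Thus $w$ has rank at most $r$, and we apply Theorem~\ref{thm:rank} with $d=n-1$.
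\qed
\end{proof}

This is at least as good as the explicit bound in~\cite{BS}, which is $2+(r-1)^2(r+n-1)$ for $r\le3$ and $2+\bigl(\frac{r^3-r}{6}-1\bigr)(r+n-1)$ for $r\ge4$.

\begin{remark}
The proof of Theorem~\ref{thm:rank} uses $d$ only through the conclusion of Lemma~\ref{lem:double}. A recent theorem of Chadha~\cite[Theorem~3.1]{Chadha} therefore sharpens Corollary~\ref{cor:codes}. Let $h\ge2$ be the length of a longest codeword, and let $\lambda,\nu\colon Q\to\mathbb R$, where $\nu$ is constant on the states of length $h-1$. His theorem says that if $f(v)=\sum_q\lambda(q)\nu(q.v)$ is not identically zero, then $f(v)\ne0$ for some $v$ with $|v|\le2h-3$.

Let $u\ne\varepsilon$ have rank at least $2$, and fix $t\in T=Q.u$. Take $\lambda=[T]$ and $\nu=[t.u^{-1}]-[Q]/|T|$. Every letter sends all states of length $h-1$ to $\varepsilon$, so $\nu$ is constant on them. Now
$$f(v)=|\{q\in T: q.vu=t\}|-1.$$
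This is non-zero when $v$ is a reset word, and zero when $vu$ permutes $T$. So the conclusion of Lemma~\ref{lem:double} holds with $d=2h-3$ for non-empty $u$, which suffices because $w\ne\varepsilon$. Since $r\le h\le n$, we obtain the stronger bound
$$\rt(\A)\le r+N(r)(r+2h-3)=O(h\log^3n).$$
\end{remark}

\section{Conclusions and open problems}

The criterion of~\cite{BS} needs only averaging and orthogonality. The bound for words of small rank needs only the doubling step and Frankl's inequality.

The factor $r^3$ arises because, after three doublings, we treat the induced automaton as an arbitrary synchronizing automaton. It is not arbitrary: a single one of its letters always suffices in the middle of a doubling step. We do not know whether this can be used to prove $\rt(\A)=O((|w|+n)r^2)$, which would give $O(n\log^2n)$ for decoders.

\end{document}
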